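\documentclass{article}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\leb}{Leb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An elementary proof of the sharp bounds for the true and empirical
excess risks in heteroscedastic least-squares regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saumard proved that, in bounded heteroscedastic regression with random
design, the true and empirical excess risks of the least-squares estimator
on a linear model concentrate around the same explicit value. We give a short
and self-contained proof of this theorem. Both risks are quadratic forms in
one random vector. We control the length of the vector by a stopped martingale
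and the matrices of the forms by a scalar differential inequality. The only
deviation inequality taken for granted is Markov's. The proof also removes the
assumption of consistency in sup-norm, replaces the localized basis by a bound
on the unit envelope, and squares the rate of the relative error for the true
excess risk.\bigskip

\noindent\textbf{keywords:} Least-squares regression, Heteroscedasticity,
Excess risk, Slope heuristics, Gram matrix, Stopping time.
\end{abstract}

\section{Introduction}

The slope heuristics of Birg\'e and Massart \cite{BM} calibrates a model
selection procedure by doubling the smallest penalty that prevents
overfitting; see \cite{Arlot} for a survey. Arlot and Massart \cite{AM} traced
the factor two to the near equality, on each relevant model, of the true and
the empirical excess risk. They established this equality for histograms in
heteroscedastic regression with random design.

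Saumard \cite[Theorem 2]{S12} extended it to linear models that have a
localized basis and on which the estimator is consistent in sup-norm. The
dimension $D$ may range from $(\ln n)^2$ to $n/(\ln n)^2$, where $n$ is the
sample size. His proof compares suprema of empirical processes over slices of
the model. It goes through eight technical lemmas, which rely on the
contraction principle and on inequalities of Bernstein, Bousquet, Klein--Rio,
Hoffmann-J\o rgensen and Ledoux. Navarro and Saumard \cite{NS} build on this
work to treat strongly localized bases. Lighter empirical process arguments
are given in \cite{S18} for the Fourier basis and in \cite{S17} for bounded
convex models. These concern the true excess risk, and their results for
linear dictionaries require $D\lesssim\sqrt n/\ln n$. We know of no proof of
the complete statement other than the original one.

A second line of work starts from the normal equations. Hsu, Kakade and Zhang
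\cite{HKZ} and Cohen, Davenport and Leviatan \cite{CDL} combine them with
matrix concentration inequalities to bound the risk from above. Kuchibhotla,
Brown, Buja and Cai \cite[Theorem 2.1]{KBBC} state a deterministic two-sided
comparison between the estimation error and its linearization. The argument
closest to ours is that of Oliveira \cite[Section 4]{O13}, who also expands
the squared norm of the linear term as a martingale. He obtains an upper bound
on the true excess risk with the right leading constant. He assumes that the
$L_4$ and $L_2$ norms are equivalent on the model, a condition whose constant
grows with $D$ for histograms.

We follow this second line and prove the whole of Saumard's theorem, in a
stronger form, from one identity and two short lemmas. All three are proved
here from first principles. The references serve only to attribute ideas, and
no result is imported from them.

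Section \ref{sec:frame} sets up the problem and gives the identity. Section
\ref{sec:outline} describes the two estimates and their origins. The theorems
are stated in Section \ref{sec:bounds} and applied to histograms and piecewise
polynomials in Section \ref{sec:examples}. Their proofs are in Section
\ref{sec:proofs}.

\section{Regression framework and notations}\label{sec:frame}

\subsection{Least-squares estimator}

We keep the setting of \cite{S12}. The sample $(X_i,Y_i)_{i=1}^n$ consists of
independent copies of a pair $(X,Y)\in\mathcal X\times\R$ with law $P$, where
\[
Y=s_*(X)+\sigma(X)\varepsilon,\qquad
\E[\varepsilon\mid X]=0,\qquad \E[\varepsilon^2\mid X]=1 .
\]
We write $P^X$ for the law of $X$, $\|\cdot\|_2$ for the norm of $L_2(P^X)$
and $P_n$ for the empirical measure. The model $M$ is a subspace of $L_2(P^X)$
of dimension $D\geq1$, and $s_M$ is the orthogonal projection of $s_*$ onto
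$M$. With the contrast $Ks(x,y)=(y-s(x))^2$, a least-squares estimator $s_n$
is any minimizer of $P_n(Ks)$ over $s\in M$.

The Euclidean norm on $\R^D$ is $|\cdot|$, the associated operator norm is
$\|\cdot\|$, and $I_D$ is the identity matrix.

\subsection{Excess risks as quadratic forms}

The true excess risk is $P(Ks_n-Ks_M)$ and the empirical excess risk is
$P_n(Ks_M-Ks_n)$. Take an orthonormal basis $(\varphi_k)_{k=1}^D$ of $M$ and set
\[
\Phi(x)=(\varphi_1(x),\dots,\varphi_D(x))^\top,\qquad \eta(x,y)=y-s_M(x).
\]
Since the basis is orthonormal, the noise is conditionally centered and
$s_*-s_M$ is orthogonal to $M$,
\begin{equation}\label{eq:moments}
P(\Phi\Phi^\top)=I_D,\qquad P(|\Phi|^2)=D,\qquad P(\eta\Phi)=0 .
\end{equation}
Define
\[
G=P_n(\Phi\Phi^\top),\qquad W=P_n(\eta\Phi),\qquad
\mathcal C_M=P(\eta^2|\Phi|^2).
\]
In the notation of \cite{S12}, $\psi_{1,M}=-2\eta$ and
$\mathcal K_{1,M}^2=D^{-1}\sum_{k=1}^D\var(\psi_{1,M}\varphi_k)$, so that by
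\eqref{eq:moments}
\[
\frac{\mathcal C_M}{n}=\frac14\,\frac Dn\,\mathcal K_{1,M}^2 .
\]

\begin{lemma}\label{lem:identity}
If $G$ is invertible, then $s_n$ is unique and
\[
P(Ks_n-Ks_M)=W^\top G^{-2}W,\qquad P_n(Ks_M-Ks_n)=W^\top G^{-1}W .
\]
\end{lemma}

\noindent\textbf{Proof.} For $s=s_M+u^\top\Phi$ with $u\in\R^D$, we have
$Ks-Ks_M=(u^\top\Phi)^2-2\eta\,u^\top\Phi$. Hence
\[
P(Ks-Ks_M)=|u|^2,\qquad P_n(Ks-Ks_M)=u^\top Gu-2u^\top W .
\]
As $G$ is positive definite, the last expression has the unique minimizer
$u=G^{-1}W$. Substituting it gives both formulas. $\blacksquare$

\section{Outline of the approach}\label{sec:outline}

By Lemma \ref{lem:identity}, it is enough to show that $G$ is close to $I_D$
and that $|W|^2$ is close to its mean $\mathcal C_M/n$. A union bound combines
the two events, so the dependence between $G$ and $W$ plays no role.

The estimate for $G$ (Lemma \ref{lem:gram}) is a known one \cite{R,O10,T}.
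Following Ahlswede and Winter \cite{AW}, we add the observations one at a time
inside the trace of a matrix exponential. This step is usually justified by
the Golden--Thompson inequality \cite{Go,Th} or by Lieb's concavity theorem.
Here each observation adds a matrix of rank one, and that case of the
Golden--Thompson inequality follows from a scalar inequality $f'\leq bf$.

The estimate for $W$ (Lemma \ref{lem:vector}) must be two-sided and must
preserve the leading constant. For partial sums $S_k$ of independent centered
vectors, $|S_k|^2-\E|S_k|^2$ is a martingale, and its increments are controlled
by $|S_{k-1}|$. We stop it the first time the desired bound fails. Until then,
that same bound controls the increments, and a one-line estimate of the Laplace
transform gives both tails at once. This replaces the inequalities of Bousquet
and Klein--Rio. It also avoids any comparison of $\E|W|$ with
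$(\E|W|^2)^{1/2}$, because the martingale is already centered at the right
value. As mentioned above, the martingale expansion is used in \cite{O13}. The
exponential estimate is a crude form of Freedman's \cite{F}, and stopping at
the first failure is a standard device, found for instance in \cite{Wo}.

\section{True and empirical excess risk bounds}\label{sec:bounds}

\subsection{Main assumptions}

The labels are those of \cite{S12}. We need only the first three assumptions.

\begin{itemize}
\item (\textbf{H1}) $|Y|\leq A$ a.s.\ and $\|s_M\|_\infty\leq A$, for some $A>0$.
\item (\textbf{H2}) $\sigma(X)\geq\sigma_{\min}$ a.s., for some $\sigma_{\min}>0$.
\item (\textbf{H3}) $|\Phi(x)|\leq\rho\sqrt D$ for all $x\in\mathcal X$, for some
$\rho>0$.
\end{itemize}

\noindent By the Cauchy--Schwarz inequality, (\textbf{H3}) says that
$\|s\|_\infty\leq\rho\sqrt D\,\|s\|_2$ for all $s\in M$. Thus $\rho$ is the
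bound on the unit envelope denoted by $A_{3,M}$ in \cite{S12}. Under these
assumptions $|\eta|\leq2A$ and $\E[\eta^2\mid X]\geq\sigma^2(X)$ a.s., so
\eqref{eq:moments} gives
\begin{equation}\label{eq:size}
\rho\geq1,\qquad \sigma_{\min}^2D\leq\mathcal C_M\leq4A^2D .
\end{equation}
The original theorem involves two further assumptions.

\begin{itemize}
\item (\textbf{H4}) The basis is localized:
$\|\sum_k\beta_k\varphi_k\|_\infty\leq r_M(\varphi)\sqrt D\,\max_k|\beta_k|$
for all $\beta\in\R^D$.
\item (\textbf{H5}) When $D\leq A_+n/(\ln n)^2$, for each $\alpha>0$ there are
$n_1$, $A_{cons}$ and $0<R_{n,D,\alpha}\leq A_{cons}/\sqrt{\ln n}$ such that
$\PP[\|s_n-s_M\|_\infty\leq R_{n,D,\alpha}]\geq1-n^{-\alpha}$ for $n\geq n_1$.
\end{itemize}

\subsection{Theorems}

\begin{theorem}\label{thm:main}
Assume (\textbf{H1}), (\textbf{H2}) and (\textbf{H3}). Let $\alpha>0$,
$n\geq2$, and set
\[
\nu_n=\max\left\{\sqrt{\frac{\ln n}{D}},\ \sqrt{\frac{D\ln n}{n}}\right\},
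\qquad
A_0=320\sqrt{\alpha+1}\;\frac{\rho^3A^2}{\sigma_{\min}^2}.
\]
If $16\rho\sqrt{\alpha+1}\,\nu_n\leq1$, then with probability at least
$1-n^{-\alpha}$ the estimator $s_n$ is unique and both $P(Ks_n-Ks_M)$ and
$P_n(Ks_M-Ks_n)$ belong to the interval
\[
\left[(1-A_0\nu_n)\frac{D}{4n}\mathcal K_{1,M}^2,\
(1+A_0\nu_n)\frac{D}{4n}\mathcal K_{1,M}^2\right].
\]
\end{theorem}

\noindent This contains the main theorem of \cite{S12}, which we now state in
full.

\begin{corollary}[Saumard]\label{cor:saumard}
Let $A_-,A_+,\alpha>0$. Assume (\textbf{H1}), (\textbf{H2}), (\textbf{H4}),
(\textbf{H5}) and
\begin{equation}\label{eq:dim}
A_-(\ln n)^2\leq D\leq A_+\frac{n}{(\ln n)^2}.
\end{equation}
Take $\nu_n$ and $A_0$ as in Theorem \ref{thm:main}, with $\rho=r_M(\varphi)$,
and set
\[
\varepsilon_n=A_0\max\left\{\Big(\frac{\ln n}{D}\Big)^{1/4},\
\Big(\frac{D\ln n}{n}\Big)^{1/4},\ \sqrt{R_{n,D,\alpha}}\right\}.
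\]
Then, for $n\geq n_0(A_-,A_+,r_M(\varphi),\alpha)$,
\begin{align*}
\PP\Big[P(Ks_n-Ks_M)\geq(1-\varepsilon_n)\tfrac{D}{4n}\mathcal K_{1,M}^2\Big]
&\geq1-5n^{-\alpha},\\
\PP\Big[P(Ks_n-Ks_M)\leq(1+\varepsilon_n)\tfrac{D}{4n}\mathcal K_{1,M}^2\Big]
&\geq1-5n^{-\alpha},\\
\PP\Big[P_n(Ks_M-Ks_n)\geq(1-\varepsilon_n^2)\tfrac{D}{4n}\mathcal K_{1,M}^2\Big]
&\geq1-2n^{-\alpha},\\
\PP\Big[P_n(Ks_M-Ks_n)\leq(1+\varepsilon_n^2)\tfrac{D}{4n}\mathcal K_{1,M}^2\Big]
&\geq1-3n^{-\alpha}.
\end{align*}
For the same $n$, and whether or not (\textbf{H5}) holds,
\[
\PP\Big[P_n(Ks_M-Ks_n)\geq(1-A_0\nu_n)\tfrac{D}{4n}\mathcal K_{1,M}^2\Big]
\geq1-2n^{-\alpha}.
\]
\end{corollary}

\noindent The same proof gives upper bounds of order $(D\vee\ln n)/n$ that
cover small models. They correspond to \cite[Theorem 3]{S12}, again without
(\textbf{H5}).

\begin{theorem}\label{thm:small}
Assume (\textbf{H1}) and (\textbf{H3}). Let $\alpha>0$, $n\geq2$,
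$\ell=256(\alpha+1)\ln n$ and $b=\max\{\rho^2D,\ell\}$. If $b\ell\leq n$, then
with probability at least $1-n^{-\alpha}$ both excess risks are at most
$24A^2b/n$.
\end{theorem}

\subsection{Some additional comments}

For the true excess risk, Theorem \ref{thm:main} has a relative error of order
$\nu_n$, whereas $\varepsilon_n$ is at least of order $\sqrt{\nu_n}$. It is
suggested in \cite[Section 5.4]{S12} that the term $(D\ln n/n)^{1/4}$ cannot be
improved beyond logarithmic factors. In fact it can be replaced by its square.
We do not claim that $\nu_n$ is optimal.

For fixed $A$, $\sigma_{\min}$ and $\rho$, the two excess risks are equivalent
whenever $\ln n\ll D\ll n/\ln n$, and the basis need not be localized. For
example, trigonometric polynomials of a given degree satisfy (\textbf{H3}) with
$\rho=1$ under the uniform design. Finally, (\textbf{H2}) enters only through
\eqref{eq:size}. As in \cite{S12}, it can therefore be replaced by the
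condition $\mathcal K_{1,M}\geq2\sigma_{\min}$.

\section{The cases of histograms and piecewise polynomials}\label{sec:examples}

Under (\textbf{H1}) and (\textbf{H2}), applying Theorem \ref{thm:main} to a
model only requires a value of $\rho$. No separate study of the estimator in
sup-norm is needed.

\subsection{Histograms}

Let $M$ be the space of functions that are constant on each cell of a
partition $\mathcal P$, with $|\mathcal P|\min_{I\in\mathcal P}P^X(I)\geq c^2$
for some $c>0$. In the basis $\mathbf 1_I/\sqrt{P^X(I)}$, we have
$|\Phi(x)|^2=1/P^X(I)\leq D/c^2$ for $x\in I$. So (\textbf{H3}) holds with
$\rho=1/c$.

\subsection{Piecewise polynomials}

Let $P^X$ have a density at least $c_{\min}>0$ on $\mathcal X=[0,1]$. Let $M$
be the space of piecewise polynomials of degree at most $r$ on a partition
$\mathcal P$ into intervals, with
$|\mathcal P|\min_{I\in\mathcal P}\leb(I)\geq c^2>0$. Here
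$D=(r+1)|\mathcal P|$. The Legendre polynomial of degree $j$ on $I$, normalized
in $L_2(I,\leb)$, has its square bounded by $(2j+1)/\leb(I)$. By the
Cauchy--Schwarz inequality, for $s\in M$ and $x\in I$,
\[
s(x)^2\leq\frac{(r+1)^2}{\leb(I)}\int_Is(t)^2\,dt
\leq\frac{(r+1)D}{c^2c_{\min}}\,\|s\|_2^2 .
\]
So (\textbf{H3}) holds with $\rho^2=(r+1)/(c^2c_{\min})$.

\section{Proofs}\label{sec:proofs}

We first deduce the results of Section \ref{sec:bounds} from Lemmas
\ref{lem:gram} and \ref{lem:vector}, and then prove these two lemmas.

\subsection{Proofs of Section \ref{sec:bounds}}

\noindent\textbf{Proof of Theorem \ref{thm:main}.} Let $b\geq\rho^2D$,
$0<\delta\leq1/2$ and $N=\min\{b,n/b\}$. By \eqref{eq:moments}, (\textbf{H3})
and $|\eta|\leq2A$, Lemma \ref{lem:gram} applies to $V_i=\Phi(X_i)$ and Lemma
\ref{lem:vector} applies to $Z_i=\eta(X_i,Y_i)V_i/(2A)$. Thus, outside an event
of probability at most $4De^{-N\delta^2/64}$,
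\[
\|G-I_D\|\leq\delta\qquad\text{and}\qquad
\Big||W|^2-\frac{\mathcal C_M}{n}\Big|\leq4A^2\delta\,\frac bn .
\]
In that case $|W|^2\leq6A^2b/n$, because $\mathcal C_M\leq4A^2b$. Moreover,
every eigenvalue $\lambda$ of $G$ is at least $1/2$ and satisfies
$|\lambda^{-1}-1|\leq2\delta$ and
$|\lambda^{-2}-1|=|\lambda^{-1}-1|(\lambda^{-1}+1)\leq6\delta$. Therefore
\begin{equation}\label{eq:key}
\Big|W^\top G^{-j}W-\frac{\mathcal C_M}{n}\Big|
\leq6\delta|W|^2+4A^2\delta\,\frac bn\leq40A^2\delta\,\frac bn,
\qquad j=1,2 .
\end{equation}
By Lemma \ref{lem:identity}, $s_n$ is unique and these two quadratic forms are
the excess risks.

Now choose $b=\rho^2D$ and $\delta=8\rho\sqrt{\alpha+1}\,\nu_n\leq1/2$. By
\eqref{eq:size}, the right-hand side of \eqref{eq:key} is at most
$A_0\nu_n\mathcal C_M/n$. Since
$N\geq\rho^{-2}\min\{D,n/D\}=(\rho\nu_n)^{-2}\ln n$, the exceptional event has
probability at most $4Dn^{-\alpha-1}$. This is at most $n^{-\alpha}$, because
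$\nu_n\leq1/16$ forces $D\leq n/(256\ln n)\leq n/4$. $\blacksquare$

\bigskip

\noindent\textbf{Proof of Corollary \ref{cor:saumard}.} Taking for $\beta_k$
the sign of $\varphi_k(x)$ in (\textbf{H4}) gives
$|\Phi(x)|\leq\sum_k|\varphi_k(x)|\leq r_M(\varphi)\sqrt D$, which is
(\textbf{H3}). By \eqref{eq:dim}, $\nu_n^2\leq\max\{A_+,1/A_-\}/\ln n$. So
Theorem \ref{thm:main} applies as soon as
\[
\ln n\geq256(\alpha+1)\,r_M(\varphi)^2\max\{A_+,1/A_-\},
\]
and it gives the last inequality of the corollary. We then have
$\nu_n\leq1$, and $A_0\geq1$ by \eqref{eq:size}. As
$\varepsilon_n\geq A_0\sqrt{\nu_n}$, it follows that
$A_0\nu_n\leq\min\{\varepsilon_n,\varepsilon_n^2\}$, which gives the other four
inequalities. $\blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:small}.} Inequality \eqref{eq:key}
was obtained without (\textbf{H2}). With $\delta=1/2$, it bounds both excess
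risks by $\mathcal C_M/n+20A^2b/n\leq24A^2b/n$. Since $N\geq\ell$ and
$4D\leq b\ell\leq n$, the exceptional event has probability at most
$ne^{-\ell/256}=n^{-\alpha}$. $\blacksquare$

\subsection{Technical lemmas}

Both proofs use the inequality
\begin{equation}\label{eq:exp}
e^x\leq1+x+x^2\qquad\text{for }|x|\leq1 .
\end{equation}

\begin{lemma}\label{lem:gram}
Let $V_1,\dots,V_n$ be i.i.d.\ vectors in $\R^D$ with $\E[V_1V_1^\top]=I_D$ and
$|V_1|^2\leq b$ a.s., and let $G=n^{-1}\sum_{i=1}^nV_iV_i^\top$. For
$0<\delta\leq1$,
\[
\PP\big[\|G-I_D\|>\delta\big]\leq2De^{-n\delta^2/(4b)} .
\]
\end{lemma}

\noindent\textbf{Proof.} Fix a symmetric matrix $B$ and a vector $v$ with
$|v|^2\leq b$. For $t\in\R$, put $H_t=B+tvv^\top$ and
$f(t)=v^\top e^{H_t}v\geq0$. Integrating the derivative of
$p\mapsto e^{pH_{t+h}}e^{(1-p)H_t}$ over $[0,1]$, dividing by $h$ and letting
$h\to0$ gives Duhamel's formula,
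\[
\frac{d}{dt}e^{H_t}=\int_0^1e^{pH_t}\,vv^\top e^{(1-p)H_t}\,dp .
\]
In an eigenbasis of $H_t$, H\"older's inequality reads
$v^\top e^{pH_t}v\leq f(t)^p|v|^{2(1-p)}$ for $0<p<1$. Hence
\[
\frac{d}{dt}\tr e^{H_t}=f(t),\qquad
f'(t)=\int_0^1\big(v^\top e^{pH_t}v\big)\big(v^\top e^{(1-p)H_t}v\big)\,dp
\leq bf(t).
\]
So $e^{-bt}f(t)$ is nonincreasing: $f(t)\leq e^{bt}f(0)$ for $t\geq0$, and
$f(t)\geq e^{bt}f(0)$ for $t\leq0$. For $|\theta|\leq1/b$, of either sign, we
get from this and \eqref{eq:exp} that
\begin{equation}\label{eq:rankone}
\tr e^{B+\theta vv^\top}-\tr e^B=\int_0^\theta f(t)\,dt
\leq\frac{e^{b\theta}-1}{b}\,f(0)\leq(\theta+b\theta^2)\,v^\top e^Bv .
\end{equation}

Let $T_k=\sum_{i\leq k}V_iV_i^\top$, and apply \eqref{eq:rankone} with
$B=\theta T_{k-1}$ and $v=V_k$. Given $T_{k-1}$, the mean of $V_k^\top e^BV_k$
is $\tr e^B$. Thus
$\E\tr e^{\theta T_k}\leq e^{\theta+b\theta^2}\,\E\tr e^{\theta T_{k-1}}$, and
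by induction from $T_0=0$,
\[
\E\tr e^{n\theta(G-I_D)}\leq De^{nb\theta^2}.
\]
If $\|G-I_D\|>\delta$, this trace exceeds $e^{n\delta^2/(2b)}$ for one of the
two values $\theta=\pm\delta/(2b)$. Markov's inequality gives the result.
$\blacksquare$

\begin{lemma}\label{lem:vector}
Let $b>0$ and let $Z_1,\dots,Z_n$ be i.i.d.\ centered vectors in $\R^D$ with
$|Z_1|^2\leq b$ a.s.\ and $\E(u^\top Z_1)^2\leq|u|^2$ for all $u\in\R^D$. Set
$S_k=\sum_{i\leq k}Z_i$, $m=\E|Z_1|^2$ and $N=\min\{b,n/b\}$. For
$0<\delta\leq1$,
\[
\PP\Big[\big||S_n|^2-nm\big|>\delta nb\Big]\leq2e^{-N\delta^2/64}.
\]
\end{lemma}

\noindent\textbf{Proof.} We may assume $b\leq n$, since otherwise $N<1$ and the
bound exceeds one. Write $\E_{k-1}$ for the expectation given
$Z_1,\dots,Z_{k-1}$. The sequence $Q_k=(|S_k|^2-km)/(nb)$ starts at $Q_0=0$ and
has increments
\[
\Delta_k=\frac{2S_{k-1}^\top Z_k+|Z_k|^2-m}{nb},\qquad \E_{k-1}\Delta_k=0 .
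\]
Let $\tau$ be the first $k\leq n$ with $|Q_k|>\delta$, and $\tau=n$ if there is
none. The event $\{\tau\geq k\}$ is determined by $Z_1,\dots,Z_{k-1}$. On this
event $|Q_{k-1}|\leq1$, so $|S_{k-1}|^2\leq nm+nb\leq2nb$. Since
$\big||Z_k|^2-m\big|\leq b\leq\sqrt{nb}$, the triangle inequality, pointwise
and in $L_2$, shows that on $\{\tau\geq k\}$
\[
|\Delta_k|\leq\frac{2b\sqrt{2n}+b}{nb}\leq\frac4{\sqrt n},\qquad
\E_{k-1}\Delta_k^2\leq\Big(\frac{2\sqrt{2nb}+b}{nb}\Big)^2
\leq\frac{16}{nb}\leq\frac{16}{nN}.
\]
For $|\theta|\leq\sqrt n/4$, inequality \eqref{eq:exp} then gives
$\E_{k-1}\exp(\theta\Delta_k\mathbf 1_{\tau\geq k})\leq1+16\theta^2/(nN)$. As
$Q_\tau=\sum_{k=1}^n\Delta_k\mathbf 1_{\tau\geq k}$, successive conditioning
yields
\[
\E e^{\theta Q_\tau}\leq e^{16\theta^2/N}.
\]
The values $\theta=\pm N\delta/32$ are allowed, because $N\leq\sqrt n$. Since
$|Q_n|>\delta$ implies $|Q_\tau|>\delta$, Markov's inequality gives
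\[
\PP\big[|Q_n|>\delta\big]\leq2e^{N\delta^2/64-N\delta^2/32}
=2e^{-N\delta^2/64}.\qquad\blacksquare
\]

\end{document}
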